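\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Zpbar}{\overline{\Z}_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\rhobar}{{\overline{\rho}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\tv}{{\widetilde{v}}}
\newcommand{\uom}{\underline{\omega}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{ithm}{Theorem}
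\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\begin{document}
\title{Weight One Companion Forms as $p$-th Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real field and $p$ an odd prime unramified in
$F$. Gee and Kassaei proved, under a Taylor--Wiles hypothesis, that a
modular mod $p$ Galois representation which is unramified and
distinguished above $p$ comes from a mod $p$ Hilbert modular form of
parallel weight one. We give a simpler proof, in which this form is
found by extracting a $p$-th root in weight $p$. No level structure at
$p$, Hasse invariant or $\Theta$-operator enters the geometric
argument.
\end{abstract}
\maketitle

\section{Introduction}
Weight one has a special place in Serre's conjecture. A modular mod
$p$ Galois representation should come from a form of weight one and
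level prime to $p$ exactly when it is unramified at $p$. Such a form
need not lift to characteristic zero, so its construction calls for
some geometry in characteristic $p$. Over $\Q$ it was constructed by
Gross \cite{Gross} when Frobenius at $p$ has distinct eigenvalues, and
by Coleman and Voloch \cite{CV} without this condition for odd $p$.

In this paper we give a simpler proof of the following theorem of Gee
and Kassaei \cite{GK}, which extends the result of Gross to totally
real fields.

\begin{ithm}\label{thm: intro}
Let $F$ be a totally real field and $p$ an odd prime unramified in
$F$. Let $\rhobar:G_F\to\GL_2(\Fpbar)$ be a modular representation
satisfying the following conditions.
\begin{enumerate}
\item The restriction $\rhobar|_{G_{F(\zeta_p)}}$ is irreducible. Its
  projective image is not conjugate to $\PSL_2(\F_3)$ if $p=3$, nor to
  $\PSL_2(\F_5)$ or $\PGL_2(\F_5)$ if $p=5$.
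\item At every $v|p$, the representation $\rhobar$ is unramified and
  $\rhobar(\Frob_v)$ has two distinct eigenvalues.
\end{enumerate}
Then $\rhobar\cong\rhobar_h$ for a mod $p$ Hilbert modular form $h$ of
parallel weight one, whose level is prime to $p$ and is bounded in
terms of the Artin conductor of $\rhobar$.
\end{ithm}

(Theorem \ref{thm: main} gives the level and the $q$-expansion of
$h$.) Condition (1) is used only to ensure that
$\rhobar(G_{F(\zeta_p)})$ is adequate in the sense of \cite{Thorne}.
The bound on the level is independent of $p$, as the application to
Artin's conjecture in \cite{GK} requires.

The proof in \cite{GK} has two parts. The first, which builds on
\cite{Gee}, produces an eigenform of weight $p$ for each choice of
Frobenius eigenvalues above $p$. The second compares two linear
combinations of these forms on the Hilbert modular variety of Iwahori
level at $p$. The Atkin--Lehner map, the Frobenius section and a
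calculation with Verschiebung then show that one of them is divisible
by the Hasse invariant. Kassaei \cite{Kassaei} later extended this
method to ramified $p$, using a stratification of the Iwahori level
variety. We keep from \cite{GK} the eigenforms of weight $p$ and one of
the two linear combinations, and we simplify both parts.

The main change is in the second part (Section \ref{sec: weight one}).
The $q$-expansion of the alternating sum of the eigenforms involves
only exponents divisible by $p$, so it is the $p$-th power of a power
series. On a smooth connected variety in characteristic $p$, a section
of $\cL^p$ which is formally a $p$-th power at one point is the $p$-th
power of a section of $\cL$, as one sees by differentiating. Up to
Frobenius on the coefficients, this root is the weight one form. Of the
geometry of the Hilbert modular variety we thus need only that it is
smooth and that $q$-expansions are Taylor expansions.

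The first part (Section \ref{sec: weight p}) rests on the same deep
result as in \cite{GK}, a lifting theorem of Barnet-Lamb, Gee and
Geraghty over CM fields. Gee and Kassaei return from a CM field to $F$
by comparing two global deformation rings, using a lower bound for the
dimension of one and finiteness and automorphy lifting theorems for
the other. We observe that it suffices to twist by the square root of
a character. We also do without their auxiliary solvable extension and
their minimally ramified lifts, the latter at the cost of a larger
bound on the level.

The idea of recognising weight one forms inside weight $p$ by the
support of their $q$-expansions is not new. Over $\Q$ it comes from
Katz's description \cite{Katz} of the kernel of $\theta$, and
Edixhoven \cite{Edixhoven} used it to compute weight one forms. For
Hilbert modular forms, the relevance of the partial $\Theta$-operators
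of \cite{AG} is pointed out in \cite{GK}, and their kernels are
described by means of partial Frobenius operators in \cite{AG},
\cite{DS} and \cite{Diamond}. Proposition \ref{prop: V} is a statement
of the same kind. Our point is that in parallel weight $p$ none of this
theory is required, since a standard case of Cartier descent (Lemma
\ref{lem: root}) is enough. Twisting to pass between $\GL_2$ and
unitary groups in two variables is also a familiar device (cf.\
\cite{BR}). Our argument uses the equality $p\cO_F=\prod_{v|p}v$, and
does not recover the ramified case of \cite{Kassaei}.

\subsection{Notation}
Throughout, $F$ and $p$ are as in Theorem \ref{thm: intro},
$d=[F:\Q]$, and $\Nm$ is the absolute norm of ideals. We fix an
isomorphism $\Qpbar\cong\C$. We write $G_K$ for the absolute Galois
group of a field $K$, and $I_v\subset G_{F_v}$ for inertia. Frobenius
elements are arithmetic, and $\lambda_x$ is the unramified character
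with value $x$ on Frobenius. The cyclotomic character $\varepsilon$ has
Hodge--Tate weight $1$. Square brackets denote Teichm\"uller lifts.

Take an indeterminate $t_\fl$ for each prime $\fl$ of $F$, and define
$t_\fa$ for all nonzero integral ideals by
$t_{\fa\fb}=t_\fa t_\fb$. For a Hilbert cusp form $f$ with Fourier
coefficients $c(\fa,f)$ (see Section 2 of \cite{Shimura}), put
$D(f)=\sum_\fa c(\fa,f)t_\fa$. The coefficients are normalised so that
a newform of parallel weight $k\ge2$ and character $\chi_f$ has
\begin{equation}\label{eq: Euler}
D(f)=\prod_\fl\bigl(1-c(\fl,f)t_\fl+\chi_f(\fl)\Nm\fl^{k-1}t_\fl^2\bigr)^{-1},
\end{equation}
where $\chi_f(\fl)=0$ if $\fl$ divides the level. For $\fl$ prime to
$p$ and to the level, the polynomial in parentheses is
$\det(1-t_\fl\rho_f(\Frob_\fl))$, where $\rho_f:G_F\to\GL_2(\Qpbar)$ is
the associated representation. The \emph{modular} representations are
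the reductions $\rhobar_f$. We use local-global compatibility for
$\rho_f$ away from $p$ (\cite{Carayol}, \cite{Taylor}) and, when
$\rhobar_f$ is irreducible, above $p$ (Theorem 4.3 of \cite{Kisin}).

\section{Companion forms in weight $p$}\label{sec: weight p}
\subsection{}
From now on $\rhobar$ satisfies the hypotheses of Theorem
\ref{thm: intro}, and $\fN$ is its Artin conductor. The aim of this
section is the following variant of Theorem 2.1.1 of \cite{GK}.

\begin{thm}\label{thm: weight p}
For each $v|p$, let $\gamma_v$ be one eigenvalue of $\rhobar(\Frob_v)$
and $\gamma_v'$ the other. There is a newform $f$ of parallel weight
$p$ and level dividing $\fN^3$ such that $\rhobar_f\cong\rhobar$ and
$c(v,f)$ lifts $\gamma_v$ for every $v|p$.
\end{thm}

We first state the lifting theorem. As in Sections 1.3 and 1.4 of
\cite{BLGGT}, we write $\rho_1\sim\rho_2$ if two lifts of
$\rhobar|_{G_{F_v}}$ lie on a common irreducible component of the
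geometric generic fibre of the lifting ring. For $v|p$ this refers to
a potentially crystalline lifting ring with fixed Hodge--Tate
weights. A lift is \emph{potentially diagonalizable} if, after
restriction to some open subgroup, it is crystalline and related by
$\sim$ to a sum of crystalline characters.

\begin{thm}[Barnet-Lamb--Gee--Geraghty]\label{thm: BLGG}
Let $M/F$ be a totally imaginary quadratic extension, with complex
conjugation $c$, such that $\zeta_p\notin M$ and
$\rhobar(G_{M(\zeta_p)})$ is adequate. Let $S$ be a finite set of
finite places of $F$ which split in $M$, containing those above $p$.
For $v\in S$ choose a place $\tv|v$ of $M$, and identify $G_{M_\tv}$
with $G_{F_v}$. Suppose given:
\begin{itemize}
\item a newform $f_0$ of parallel weight $2$, unramified outside $S$,
  such that $\rho_{f_0}$ lifts $\rhobar$ and is potentially
  diagonalizable at every $v|p$;
\item a de Rham character $\mu$ of $G_F$ lifting $\det\rhobar$,
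  unramified outside $S$;
\item for each $v\in S$ a lift $\rho_v$ of $\rhobar|_{G_{F_v}}$, which
  for $v|p$ is potentially diagonalizable, with distinct Hodge--Tate
  weights at each embedding.
\end{itemize}
Then $\rhobar|_{G_M}$ has a lift $r:G_M\to\GL_2(\Zpbar)$, attached to
a regular algebraic cuspidal automorphic representation of
$\GL_2(\A_M)$, such that $r$ is unramified outside the places above
$S$, $r^c\cong r^\vee\otimes\mu|_{G_M}$, and
$r|_{G_{M_\tv}}\sim\rho_v$ for all $v\in S$.
\end{thm}

This is Theorem A.4.1 of \cite{BLGG} for $n=2$, with both CM fields
there equal to $M$, applied to the base change of $f_0$. (The
polarisation is given by the symmetric pairing
$\det(x,\rho_{f_0}(c)y)$, whose multiplier $\det\rho_{f_0}$ is totally
odd and congruent to $\mu$.) We need to know what $\sim$ implies in
two cases.

\begin{lemma}\label{lem: local}
Let $\rho'\sim\rho_v$ be lifts of $\rhobar|_{G_{F_v}}$.
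\begin{enumerate}
\item If $v|p$ and
  $\rho_v=\varepsilon^{p-1}\lambda_{[\gamma_v']}\oplus\lambda_{[\gamma_v]}$,
  then $\rho'$ is crystalline, and is isomorphic to a representation
  \begin{equation}\label{eq: ordinary}
  \begin{pmatrix}\varepsilon^{p-1}\lambda_x&*\\0&\lambda_y\end{pmatrix}
  \qquad\text{with $x$ lifting $\gamma_v'$ and $y$ lifting $\gamma_v$.}
  \end{equation}
\item If $v\nmid p$, $\rho_v$ is unramified, and the eigenvalues of
  $\rho_v(\Frob_v)$ are roots of unity, then $\rho'$ is unramified.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inertial type is constant on components (Section 1.4 of
\cite{BLGGT}), so $\rho'$ and $\rho_v$ lie on a common component of
the crystalline lifting ring. By Lemmas 3.1.7 and 3.1.8 of \cite{GG},
the lifts of the form \eqref{eq: ordinary} make up a union of
components of the generic fibre of that ring.

(2) No ratio of eigenvalues of $\rho_v(\Frob_v)$ equals $\Nm v$, so
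$H^2(G_{F_v},\ad\rho_v)=0$ by local duality. By the Euler
characteristic formula, the tangent space $Z^1(G_{F_v},\ad\rho_v)$ at
$\rho_v$ has dimension $4$. The unramified lifts form an irreducible
closed subset of dimension $4$ through $\rho_v$. Hence $\rho_v$ is a
regular point, and this subset is the only component containing it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: weight p}]
Every irreducible modular representation occurs in parallel weight $2$
if $p$ is allowed in the level (see Section 2 of \cite{BDJ}). Choose a
newform $f_0$ of this weight with $\rhobar_{f_0}\cong\rhobar$. If
$f_0$ were special at some $v|p$, then $\rho_{f_0}|_{G_{F_v}}$ would be
a twist of an extension of $1$ by $\varepsilon$. This is impossible,
because $\rhobar|_{I_v}$ is trivial, whereas
$\overline{\varepsilon}|_{I_v}$ has order $p-1>1$. So
$\rho_{f_0}|_{G_{F_v}}$ is potentially Barsotti--Tate, and such
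two-dimensional representations are potentially diagonalizable by
Lemma 4.4.1 of \cite{GeeKisin}.

Let $S$ consist of the places dividing $p$ or the level of $f_0$. Among
the infinitely many totally imaginary quadratic extensions of $F$
split at $S$, choose one, $M$, which is not contained in
$\overline{F}^{\ker\rhobar}(\zeta_p)$. Then $\zeta_p\notin M$, and
$\rhobar(G_{M(\zeta_p)})=\rhobar(G_{F(\zeta_p)})$. This group is
adequate, since by Proposition A.2.1 of \cite{BLGG} every irreducible
finite subgroup of $\GL_2(\Fpbar)$ is adequate apart from cases
excluded by condition (1). Put $\mu=\varepsilon^{p-1}[\det\rhobar]$.
For $v|p$ take $\rho_v$ as in Lemma \ref{lem: local}(1), and for
$v|\fN$ take $\rho_v=\rho_{f_0}|_{G_{F_v}}$. For the other $v\in S$
take $\rho_v$ as in Lemma \ref{lem: local}(2), by putting
$\rhobar(\Frob_v)$ in triangular form and taking Teichm\"uller lifts of
its entries. Let $r$ be the representation given by Theorem
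\ref{thm: BLGG}.

We now twist $r$ so that it descends to $F$. The character
$\psi=\mu|_{G_M}/\det r$ has trivial reduction, so it takes values in
the pro-$p$ group of principal units of a finite extension of $\Q_p$.
As $p$ is odd, $\psi$ has a unique square root $\theta$ with values in
this group, and $\ker\theta=\ker\psi$. Since
$r^\vee\cong r\otimes(\det r)^{-1}$, we have $r^c\cong r\otimes\psi$.
Taking determinants gives $\psi^c=\psi^{-1}$, and then
$\theta^c=\theta^{-1}$ by uniqueness. Therefore
\[
(r\otimes\theta)^c\cong r\otimes\psi\theta^{-1}=r\otimes\theta .
\]
By Lemma \ref{lem: local}(1), $\psi$ is unramified at $\tv$ for each
$v|p$, and hence also at $\tv^c$. So $\theta$ is unramified above $p$,
and has finite order by class field theory. Thus $r\otimes\theta$ is
attached to a regular algebraic cuspidal representation of
$\GL_2(\A_M)$, which is $c$-invariant by strong multiplicity one. By
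quadratic base change \cite{Langlands}, this descends to a cuspidal
representation of $\GL_2(\A_F)$, again regular algebraic. In other
words, $r\otimes\theta\cong\rho_f|_{G_M}$ for a Hilbert newform $f$.
As $\rhobar|_{G_M}$ is irreducible, $\rhobar_f$ is either $\rhobar$ or
its twist by the quadratic character of $M/F$. Twisting $f$ by this
character if necessary, we have $\rhobar_f\cong\rhobar$.

It remains to read off the local properties of $f$. For $v|p$, the
representation $\rho_f|_{G_{F_v}}\cong(r\otimes\theta)|_{G_{M_\tv}}$ is
crystalline of the form \eqref{eq: ordinary}, because $\theta$ is
unramified at $\tv$ and has trivial reduction. Hence $f$ has parallel
weight $p$ and level prime to $p$, and $c(v,f)=y+x\,\Nm v^{p-1}$ lifts
$\gamma_v$.

For $v\nmid p\fN$, the representation $r$ is unramified at a place of
$M$ above $v$ (by Lemma \ref{lem: local}(2) if $v\in S$), and so
$\psi$ and $\theta$ are too. Thus $\rho_f(I_v)$ has order at most $2$.
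It is a pro-$p$ group because $\rhobar(I_v)=1$, so it is trivial.
Finally, for $v|\fN$ the representations $\rho_f$ and $\rhobar$ have
the same Swan conductor at $v$, so the conductor exponent of $\rho_f$
is at most $v(\fN)+2\le 3v(\fN)$.
\end{proof}

\section{Descent to weight one}\label{sec: weight one}
\subsection{}
We use the following standard facts about Hilbert modular forms of
level prime to $p$. For the compactifications see \cite{Rapoport} and
\cite{Dimitrov}, and for $q$-expansions and Hecke operators see
Sections 2, 3.1 and 3.2 of \cite{DW}.

Let $N>3$ be an integer prime to $p$, and let $\fc$ run over
representatives, prime to $Np$, of the narrow class group of $F$. Let
$X_\fc/\F_p$ be a smooth toroidal compactification of the moduli space
of $\fc$-polarised Hilbert--Blumenthal abelian varieties with
$\mu_N$-level structure (the curve $X_1(N)$ if $F=\Q$). It is
geometrically connected, and the determinant of the Hodge bundle
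extends to a line bundle $\uom$ on it. Over the cusp $\infty$ there is
a point $x_\fc\in X_\fc(\F_p)$ with
\[
\widehat{\cO}_{X_\fc,x_\fc}=\F_p[[q^{\xi_1},\dots,q^{\xi_d}]]
\]
for some $\Z$-basis $\xi_1,\dots,\xi_d$ of $\fc$. The Tate object
trivialises $\uom$ over this ring, and the $q$-expansion of a section
of $\uom^k$ is its resulting image in this ring.

Let $S_k(N,\F_p)$ be the space of tuples $f=(f_\fc)$ of sections
$f_\fc\in H^0(X_\fc,\uom^k)$ which vanish on the reduced boundary and
are invariant under the action of the totally positive units on
polarisations. The invariance says exactly that the coefficient of
$q^\xi$ in $f_\fc$ depends only on the ideal $\xi\fc^{-1}$, so that we
can write
\[
f_\fc=\sum_{\xi\in\fc,\ \xi\gg0}c(\xi\fc^{-1},f)\,q^\xi .
\]
Put $S_k(N,\Fpbar)=S_k(N,\F_p)\otimes\Fpbar$. These are the mod $p$
cusp forms of parallel weight $k$ and level $N$. Such a form $f$ is
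determined by $D(f)=\sum_\fa c(\fa,f)t_\fa$.

For each prime $\fl\nmid Np$ there are operators $\langle\fl\rangle$
and $T_\fl$ on $S_k(N,\F_p)$. The diamond operator $\langle\fl\rangle$
is a pullback, so it respects products of forms, and
\begin{equation}\label{eq: Hecke}
c(\fa,T_\fl f)=c(\fa\fl,f)+\Nm\fl^{k-1}c(\fa\fl^{-1},\langle\fl\rangle f)
\end{equation}
for integral $\fa$, coefficients at non-integral ideals being zero. By
the $q$-expansion principle, a classical cusp form of parallel weight
$k$ and level $N$ with coefficients in $\Zpbar$ has a reduction in
$S_k(N,\Fpbar)$, compatibly with coefficients and with these
operators. For nonzero $f\in S_k(N,\Fpbar)$, the statement
$\rhobar_f\cong\rhobar$ means that $T_\fl$ and
$\Nm\fl^{k-1}\langle\fl\rangle$ act on $f$ by the trace and the
determinant of $\rhobar(\Frob_\fl)$, for all $\fl\nmid Np$.

Here is the precise form of Theorem \ref{thm: intro}. For
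$\fl\nmid\fN$, including $\fl|p$, put
$P_\fl=\det(1-t_\fl\rhobar(\Frob_\fl))$.

\begin{thm}\label{thm: main}
Let $\rhobar$ be as in Theorem \ref{thm: intro}, and let
$N=(2\Nm\fN)^5$, an integer prime to $p$. There is a form
$h\in S_1(N,\Fpbar)$ with $\rhobar_h\cong\rhobar$ and
$D(h)=\prod_{\fl\nmid N}P_\fl^{-1}$.
\end{thm}

The proof depends on a lemma which has nothing to do with modular
forms.

\begin{lemma}\label{lem: root}
Let $Z$ be a smooth connected variety over $\F_p$, let $x\in Z(\F_p)$,
and let $\cL$ be a line bundle on $Z$. If $s\in H^0(Z,\cL^p)$ is the
$p$-th power of a section of $\cL$ over $\widehat{\cO}_{Z,x}$, then it
is the $p$-th power of an element of $H^0(Z,\cL)$.
\end{lemma}

\begin{proof}
Let $K$ be the function field of $Z$. Write $s=u\eta^p$, where $\eta$
generates $\cL$ near $x$ and $u\in\cO_{Z,x}$. If $z_1,\dots,z_n$ are
local coordinates at $x$, the derivations $\partial/\partial z_i$
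extend from $\cO_{Z,x}$ to $\widehat{\cO}_{Z,x}$, where $u$ is a $p$-th
power. So they all kill $u$, and hence every derivation of $K$ kills
$u$. An element of $K\setminus K^p$ belongs to a $p$-basis of $K$, and
is therefore sent to $1$ by some derivation. Thus $u=w^p$ with
$w\in K$. The rational section $w\eta$ of $\cL$ has regular $p$-th
power $s$, so it is regular, because $Z$ is normal.
\end{proof}

The map $(h_\fc)\mapsto(h_\fc^p)$ from $S_1(N,\F_p)$ to $S_p(N,\F_p)$
is $\F_p$-linear and injective. Let $V:S_1(N,\Fpbar)\to S_p(N,\Fpbar)$
be its $\Fpbar$-linear extension. Over $\F_p$ we have
$(\sum a_\xi q^\xi)^p=\sum a_\xi q^{p\xi}$, so that
\begin{equation}\label{eq: V}
D(Vh)=t_{p\cO_F}D(h).
\end{equation}

\begin{prop}\label{prop: V}
The injection $V$ commutes with $\langle\fl\rangle$ and $T_\fl$ for all
$\fl\nmid Np$. Its image consists of the forms $g$ for which $D(g)$ is
divisible by $t_{p\cO_F}$.
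\end{prop}

\begin{proof}
All the maps and subspaces concerned are defined over $\F_p$, so we
may work over $\F_p$. The operator $\langle\fl\rangle$ respects
products, so it commutes with $V$. The same then holds for $T_\fl$, by
\eqref{eq: Hecke}, \eqref{eq: V} and the congruence
$\Nm\fl^{p-1}\equiv1\pmod p$.

Forms in the image have the stated property by \eqref{eq: V}.
Conversely, suppose that $t_{p\cO_F}$ divides $D(g)$. Then only
exponents $\xi\in p\fc$ occur in the $q$-expansion of $g_\fc$. This
expansion therefore lies in $\F_p[[q^{p\xi_1},\dots,q^{p\xi_d}]]$, and
is a $p$-th power in $\widehat{\cO}_{X_\fc,x_\fc}$. By Lemma
\ref{lem: root}, $g_\fc=h_\fc^p$ for some $h_\fc\in H^0(X_\fc,\uom)$.
This section vanishes on the reduced boundary because $g_\fc$ does.
Its coefficient of $q^\xi$ is $c(p\xi\fc^{-1},g)$, which depends only
on $\xi\fc^{-1}$. So $h=(h_\fc)$ lies in $S_1(N,\F_p)$, and $g=Vh$.
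\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\gamma=(\gamma_v)_{v|p}$ be a choice of Frobenius eigenvalues,
and let $f$ be a newform attached to it by Theorem
\ref{thm: weight p}. We first remove the Euler factors of $f$ at the
primes dividing $N$. By Proposition 2.3 of \cite{Shimura},
multiplication of $D(\cdot)$ by $t_\fl$ is realised by an operator on
classical cusp forms, which multiplies the level by $\fl$ and commutes
with the Hecke and diamond operators away from $\fl$. We may therefore
multiply \eqref{eq: Euler} by the polynomials appearing in it for
$\fl|N$, and obtain a cusp form of level dividing
$\fN^3\prod_{\fl|N}\fl^2$, which divides $N$. Its reduction
$f_\gamma\in S_p(N,\Fpbar)$ satisfies $\rhobar_{f_\gamma}\cong\rhobar$
and
\[
D(f_\gamma)=\prod_{v|p}(1-\gamma_vt_v)^{-1}\prod_{\fl\nmid Np}P_\fl^{-1}.
\]

If $\alpha\ne\beta$ are the eigenvalues of $\rhobar(\Frob_v)$, then
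\[
\frac{1}{\alpha-\beta}\cdot\frac{1}{1-\alpha t_v}
+\frac{1}{\beta-\alpha}\cdot\frac{1}{1-\beta t_v}=\frac{t_v}{P_v}.
\]
Multiply these identities over all $v|p$. Since
$\prod_{v|p}v=p\cO_F$, we find that the form
\[
g=\sum_\gamma\Bigl(\prod_{v|p}\frac{1}{\gamma_v-\gamma_v'}\Bigr)f_\gamma
\qquad\text{has}\qquad
D(g)=t_{p\cO_F}\prod_{\fl\nmid N}P_\fl^{-1}.
\]
In particular $g\ne0$, and $\rhobar_g\cong\rhobar$ because the
$f_\gamma$ all have the same eigenvalues away from $Np$. By
Proposition \ref{prop: V}, $g=Vh$ for some $h\in S_1(N,\Fpbar)$, and
\eqref{eq: V} gives $D(h)=\prod_{\fl\nmid N}P_\fl^{-1}$. As $V$ is
injective and commutes with $T_\fl$ and $\langle\fl\rangle$, we have
\[
T_\fl h=\tr\rhobar(\Frob_\fl)\,h,\qquad
\langle\fl\rangle h=\det\rhobar(\Frob_\fl)\,h
\]
for all $\fl\nmid Np$. Hence $\rhobar_h\cong\rhobar$.
\end{proof}

\begin{thebibliography}{BLGGT14}

\bibitem[AG05]{AG} F.~Andreatta and E.~Z. Goren, \emph{Hilbert modular
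forms: mod $p$ and $p$-adic aspects}, Mem. Amer. Math. Soc.
\textbf{173} (2005), no.~819.

\bibitem[BLGG13]{BLGG} T.~Barnet-Lamb, T.~Gee, and D.~Geraghty,
\emph{Serre weights for rank two unitary groups}, Math. Ann.
\textbf{356} (2013); arXiv:1106.5586.

\bibitem[BLGGT14]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty, and
R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of
Math. (2) \textbf{179} (2014).

\bibitem[BR93]{BR} D.~Blasius and J.~Rogawski, \emph{Motives for
Hilbert modular forms}, Invent. Math. \textbf{114} (1993).

\bibitem[BDJ10]{BDJ} K.~Buzzard, F.~Diamond, and F.~Jarvis, \emph{On
Serre's conjecture for mod $\ell$ Galois representations over totally
real fields}, Duke Math. J. \textbf{155} (2010).

\bibitem[Car86]{Carayol} H.~Carayol, \emph{Sur les repr\'esentations
$l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{19} (1986).

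\bibitem[CV92]{CV} R.~F. Coleman and J.~F. Voloch, \emph{Companion
forms and Kodaira--Spencer theory}, Invent. Math. \textbf{110} (1992).

\bibitem[Dia23]{Diamond} F.~Diamond, \emph{Geometric weight-shifting
operators on Hilbert modular forms in characteristic $p$}, J. Inst.
Math. Jussieu \textbf{22} (2023).

\bibitem[DS23]{DS} F.~Diamond and S.~Sasaki, \emph{A Serre weight
conjecture for geometric Hilbert modular forms in characteristic $p$},
J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[Dim04]{Dimitrov} M.~Dimitrov, \emph{Compactifications
arithm\'etiques des vari\'et\'es de Hilbert et formes modulaires de
Hilbert pour $\Gamma_1(\mathfrak c,\mathfrak n)$}, Geometric aspects of
Dwork theory, de Gruyter, 2004.

\bibitem[DW20]{DW} M.~Dimitrov and G.~Wiese, \emph{Unramifiedness of
Galois representations attached to Hilbert modular forms mod $p$ of
weight $1$}, J. Inst. Math. Jussieu \textbf{19} (2020);
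arXiv:1508.07722.

\bibitem[Edi06]{Edixhoven} B.~Edixhoven, \emph{Comparison of integral
structures on spaces of modular forms of weight two, and computation
of spaces of forms mod $2$ of weight one}, J. Inst. Math. Jussieu
\textbf{5} (2006).

\bibitem[Gee07]{Gee} T.~Gee, \emph{Companion forms over totally real
fields, II}, Duke Math. J. \textbf{136} (2007).

\bibitem[GG12]{GG} T.~Gee and D.~Geraghty, \emph{Companion forms for
unitary and symplectic groups}, Duke Math. J. \textbf{161} (2012);
arXiv:1001.2044.

\bibitem[GK13]{GK} T.~Gee and P.~Kassaei, \emph{Companion forms in
parallel weight one}, Compos. Math. \textbf{149} (2013);
arXiv:1206.6631.

\bibitem[GK14]{GeeKisin} T.~Gee and M.~Kisin, \emph{The
Breuil--M\'ezard conjecture for potentially Barsotti--Tate
representations}, Forum Math. Pi \textbf{2} (2014).

\bibitem[Gro90]{Gross} B.~H. Gross, \emph{A tameness criterion for
Galois representations associated to modular forms (mod $p$)}, Duke
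Math. J. \textbf{61} (1990).

\bibitem[Kas17]{Kassaei} P.~L. Kassaei, \emph{Mod $p$ Hilbert modular
forms of parallel weight one: the ramified case}, arXiv:1711.01680.

\bibitem[Kat77]{Katz} N.~M. Katz, \emph{A result on modular forms in
characteristic $p$}, Modular functions of one variable V, Lecture
Notes in Math., vol.~601, Springer, 1977.

\bibitem[Kis08]{Kisin} M.~Kisin, \emph{Potentially semi-stable
deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[Lan80]{Langlands} R.~P. Langlands, \emph{Base change for
$\GL(2)$}, Ann. of Math. Stud., vol.~96, Princeton University Press,
1980.

\bibitem[Rap78]{Rapoport} M.~Rapoport, \emph{Compactifications de
l'espace de modules de Hilbert--Blumenthal}, Compositio Math.
\textbf{36} (1978).

\bibitem[Shi78]{Shimura} G.~Shimura, \emph{The special values of the
zeta functions associated with Hilbert modular forms}, Duke Math. J.
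\textbf{45} (1978).

\bibitem[Tay89]{Taylor} R.~Taylor, \emph{On Galois representations
associated to Hilbert modular forms}, Invent. Math. \textbf{98}
(1989).

\bibitem[Tho12]{Thorne} J.~Thorne, \emph{On the automorphy of $l$-adic
Galois representations with small residual image}, J. Inst. Math.
Jussieu \textbf{11} (2012).

\end{thebibliography}
\end{document}
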